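\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ihat}{\hat{\iota}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mcg}{Map}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PSL}{PSL}

\title{Two-bridge multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of every hyperbolic two-bridge link is generated by two explicit multitwists along a chain of curves, and so embeds in a braid group. In the opposite direction, we give a criterion for two multitwists with arbitrary signs to generate a free group.
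\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected oriented surface of finite type, and write $\mcg(S)$ for its mapping class group. This article is about the group generated by two multitwists $\tau_A,\tau_B\in\mcg(S)$ when left and right twists may occur in the same multitwist. Recall that curves $c_1,\dots,c_k$ form a \emph{chain} if consecutive curves meet once and all other pairs are disjoint. We begin with three examples.

\begin{example}\label{ex:trefoil}
The Dehn twists $\tau_A=\delta_{c_1}$ and $\tau_B=\delta_{c_2}$ along a chain of two curves satisfy $\tau_A\tau_B\tau_A=\tau_B\tau_A\tau_B$. This is the defining relation of the group of the trefoil knot. According to De Pool \cite{DeP}, every pair of multitwists satisfying it is assembled from disjoint copies of this pair and its inverse, together with a common factor.
\end{example}

\begin{example}\label{ex:torus}
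For a chain $c_1,\dots,c_{p-1}$, put $\tau_A=\delta_{c_1}\delta_{c_3}\cdots$ and $\tau_B=\delta_{c_2}\delta_{c_4}\cdots$. Then $\tau_A\tau_B\tau_A\cdots=\tau_B\tau_A\tau_B\cdots$, with $p$ factors on each side. This is the defining relation of the group of the $(2,p)$ torus link.
\end{example}

Both examples are classical, and in both the link complement is Seifert fibred. Changing some signs changes the geometry.

\begin{example}\label{ex:eight}
For a chain of four curves, put $\tau_A=\delta_{c_1}\delta_{c_3}^{-1}$ and $\tau_B=\delta_{c_2}^{-1}\delta_{c_4}$. The mapping class $w=\tau_A\tau_B^{-1}\tau_A^{-1}\tau_B$ sends $c_1$ to $c_4$ and $c_3$ to $c_2$, so $w\tau_A=\tau_Bw$. This is the defining relation of the group of the figure-eight knot. We will see that $\tau_A$ and $\tau_B$ satisfy no further relation.
\end{example}

Our main result is that every hyperbolic two-bridge link arises in this way. Let $0<q<p$ be coprime integers with $q$ odd, and set
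\[
\eps_i=(-1)^{\lfloor iq/p\rfloor}=\sgn\sin\frac{\pi qi}{p},\qquad 1\le i\le p-1.
\]
Let $w=a^{\eps_1}b^{\eps_2}a^{\eps_3}\cdots$ be the alternating word with these $p-1$ exponents. The fundamental group of the complement of the two-bridge link $K(p,q)$ is
\[
G(p,q)=
\begin{cases}
\langle a,b\mid wa=bw\rangle & \text{if $p$ is odd},\\
\langle a,b\mid wb=bw\rangle & \text{if $p$ is even},
\end{cases}
\]
where $a$ and $b$ are meridians. Up to mirror image, the hyperbolic two-bridge links are those with $1<q<p-1$.

\begin{theorem}\label{thm:main}
Let $1<q<p-1$ be coprime with $q$ odd, and let $c_1,\dots,c_{p-1}$ be a chain in $S$. Consider the multitwists
\[
\tau_A=\prod_{i\text{ odd}}\delta_{c_i}^{\eps_i},\qquad
\tau_B=\prod_{i\text{ even}}\delta_{c_i}^{\eps_i}.
\]
Then $a\mapsto\tau_A$, $b\mapsto\tau_B$ defines an isomorphism $G(p,q)\to\langle\tau_A,\tau_B\rangle$. Moreover, this group preserves a two-dimensional subspace of $H_1(S;\C)$, and its projective action on that subspace is the holonomy of the complete hyperbolic structure on $S^3\setminus K(p,q)$.
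\end{theorem}

Such a chain exists in the closed surface of genus $\lfloor (p-1)/2\rfloor$. The theorem also has a version for the braid group $B_p$, whose standard generators we denote $\sigma_1,\dots,\sigma_{p-1}$.

\begin{corollary}\label{cor:braids}
For $p,q$ as in Theorem \ref{thm:main}, the braids
\[
\alpha=\prod_{i\text{ odd}}\sigma_i^{\eps_i},\qquad
\beta=\prod_{i\text{ even}}\sigma_i^{\eps_i}
\]
generate a copy of $G(p,q)$ in $B_p$.
\end{corollary}

Multitwists are often compared with parabolic isometries. For two generators, one half of this comparison becomes exact.

\begin{corollary}\label{cor:kleinian}
Let $G<\PSL_2(\C)$ be a torsion-free discrete group generated by two non-commuting parabolic elements. Then $G$ embeds in the mapping class group of a closed surface so that the two generators become multitwists.
\end{corollary}

By Theorem \ref{thm:main}, a loxodromic element of translation length $\ell$ has an eigenvalue of modulus $e^{\ell/2}$ on $H_1(S;\C)$. It therefore has a pseudo-Anosov component. For infinitely many knots we can say more.

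\begin{theorem}\label{thm:pA}
In Theorem \ref{thm:main}, let $p=2g+1$ with $g$ prime, and let $S$ be closed of genus $g$. Assume that $p$ is prime or that $q=p-2$. Then an element of $G(p,q)$ is pseudo-Anosov on $S$ unless the holonomy of one of its positive powers has trace in $\Z$. In particular, every loxodromic element whose rotation angle is an irrational multiple of $\pi$ is pseudo-Anosov.
\end{theorem}

To compare these results with earlier work, define the \emph{intersection graph} of $\tau_A,\tau_B$ to have a vertex for each curve and an edge for each intersection point. Hamidi-Tehrani \cite{HT} gave conditions under which two positive multitwists generate a free group, and Leininger \cite{Lei} settled the positive case. When all exponents equal one, Leininger's theorem says that the group is free of rank two unless every component of the intersection graph is a Dynkin diagram of type $A$, $D$ or $E$. It rests on Thurston's construction \cite{Thu}, which for a connected graph shows that the group is Fuchsian up to a virtually abelian kernel.

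De Pool \cite{DeP} points out that it is unclear how to extend this method to mixed signs. Theorem \ref{thm:main} explains the difficulty: already on chains, mixed signs produce lattices in $\PSL_2(\C)$, and these lie in infinitely many commensurability classes \cite{RW}. Both sides of Leininger's dichotomy nevertheless have counterparts. First, every Dynkin diagram carries two-bridge relations.

\begin{theorem}\label{thm:dynkin}
Let $A,B$ be multicurves whose intersection graph is a Dynkin diagram of type $A$, $D$ or $E$ with Coxeter number $h\ge3$. Let $0<q<h$ be odd and coprime to $h$. Let $v'$ be a real eigenvector of the adjacency matrix for the eigenvalue $2\cos(\pi q/h)$. Then no entry of $v'$ is zero, and the multitwists
\[
\tau_A=\prod_{c\in A}\delta_c^{\sgn v'_c},\qquad
\tau_B=\prod_{c\in B}\delta_c^{\sgn v'_c}
\]
satisfy the defining relation of $G(h,q)$.
\end{theorem}

Second, in the absence of complementary disks, relations can only come from trees.

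\begin{theorem}\label{thm:free}
Let $\tau_A,\tau_B$ be multitwists with arbitrary non-zero exponents. Suppose that the union of their curves is connected and that no component of its complement is an open disk. If the intersection graph is not a tree, then $\langle\tau_A,\tau_B\rangle$ is free of rank two.
\end{theorem}

These theorems do not amount to a classification. We do not determine which signed trees give free groups, nor what happens in general when there are complementary disks.

The closest precedent for Theorem \ref{thm:main} is the embedding of the figure-eight knot group in the mapping class group of a thrice-punctured torus, due to Kent and Leininger \cite{KL}. Their embedding is obtained differently, and it sends \emph{every} loxodromic element to a pseudo-Anosov class. We do not prove this for ours. It is also known that every virtually special group embeds in some mapping class group \cite{Bri}, but that construction gives no explicit genus and does not send meridians to multitwists. Finally, Hironaka \cite{Hir} studied individual products of twists along graphs with mixed signs.

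Our proofs borrow several ideas. The relation comes from pairing the Coxeter plane \cite{Ste} with one of its Galois conjugates. For $q=1$ this gives the homomorphisms between Artin groups studied by Crisp \cite{Cri}, and in general it is closely related to the great circle links that Walsh \cite{Wal} used to cover two-bridge links. The invariant subspace of homology is a complex version of the one in Thurston's construction, and the polynomial that governs it is Riley's \cite{Ril}. Theorem \ref{thm:pA} adapts the homological criterion of Casson and Bleiler \cite{CB}. In Theorem \ref{thm:free} we detect freeness in the homology of an infinite cover, as Church and Pixton \cite{CP} did for separating twists.

\section{Preliminaries}

Curves are simple, closed and essential, and we keep them in minimal position. We write $\delta_c$ for the Dehn twist along $c$. A \emph{multitwist} is a product $\tau_C=\prod_{c\in C}\delta_c^{n_c}$ over a finite set $C$ of distinct, pairwise disjoint curves. Mapping classes and isotopies fix the boundary pointwise. Our general reference is \cite{FM}.

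Twists along disjoint curves commute, and twists along curves that meet once satisfy the braid relation. So a chain $c_1,\dots,c_{p-1}$ defines a homomorphism
\begin{equation}\label{eq:chain}
B_p\to\mcg(S),\qquad \sigma_i\mapsto\delta_{c_i}.
\end{equation}

\subsection{Action on homology}

Let $\ihat$ be the algebraic intersection form, extended bilinearly to $H_1(S;\C)$. We fix its sign so that a multitwist acts by
\begin{equation}\label{eq:homology}
\tau_C\cdot v=v+\sum_{c\in C}n_c\,\ihat(v,[c])\,[c];
\end{equation}
see \cite[Proposition 6.3]{FM}.

\subsection{Two-bridge links}

The presentation of $G(p,q)$ in the introduction is the standard one; see \cite[Chapter 12]{BZ} and \cite{Ril}. If $q\not\equiv\pm1\pmod p$, the complement of $K(p,q)$ has a complete hyperbolic structure of finite volume, by Thurston's hyperbolization theorem and \cite{Men}. Its holonomy is an injective homomorphism $G(p,q)\to\PSL_2(\C)$ that sends meridians to parabolic elements. The images of $a$ and $b$ do not commute, so they have different fixed points. After a conjugation we obtain the following statement.

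\begin{proposition}\label{prop:holonomy}
If $1<q<p-1$, there is $\lambda_0\in\C\setminus\{0\}$ such that the holonomy sends $a$ and $b$ to the classes of the matrices
\[
M_A(\lambda)=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
M_B(\lambda)=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}
\]
with $\lambda=\lambda_0$.
\end{proposition}

\subsection{Reading a braid from a motion}\label{sec:reading}

Consider a motion of $p$ distinct points in $\R^2$ whose $x$-coordinates are distinct at the start and at the end. At each moment, number the positions from right to left. When the points in positions $i$ and $i+1$ exchange their order, one of them moves to the right relative to the other. Write $\sigma_i$ if that point is the higher of the two, and $\sigma_i^{-1}$ otherwise. Disjoint pairs may cross at the same moment, since the corresponding letters commute.

The resulting element of $B_p$ depends only on the homotopy class of the motion relative to its ends. This is the usual identification of $B_p$ with the fundamental group of the configuration space \cite[Chapter 9]{FM}.

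\section{Proof of the Main Results}

Theorem \ref{thm:main} has two parts. We first show that the two-bridge relation holds in $B_p$. We then find the holonomy inside the homology of $S$, which rules out any further relation. The other theorems are proved afterwards.

\subsection{The two-bridge relation holds}

\begin{proposition}\label{prop:relation}
Let $0<q<p$ be coprime with $q$ odd, and define $\alpha,\beta\in B_p$ by the formulas in Corollary \ref{cor:braids}. Then $a\mapsto\alpha$, $b\mapsto\beta$ defines a homomorphism $G(p,q)\to B_p$.
\end{proposition}

We will obtain the two sides of the relation from two homotopic motions. Put
\[
\omega=e^{\pi\sqrt{-1}/p},\qquad \theta=\frac{\pi}{2p},\qquad \xi=-e^{-\theta\sqrt{-1}}.
\]
For $z\in\C$ and $k\in\Z/p$, let $P_k(z)$ be the point with coordinates
\[
x_k(z)=\re(\omega^{-2k}z),\qquad y_k=\re(\omega^{-2qk}\xi).
\]
The formula for a difference of cosines gives, for all integers $k$ and $l$,
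\begin{align}
x_k(z)-x_l(z)&=2\sin\frac{\pi(k-l)}{p}\,\im\big(\omega^{-(k+l)}z\big),\label{eq:x}\\
y_k-y_l&=2\sin\frac{\pi q(k-l)}{p}\,\im\big(\omega^{-q(k+l)}\xi\big).\label{eq:y}
\end{align}
For $j\in\Z$ we have $\im(\omega^{-qj}\xi)=\sin\frac{\pi(2qj+1)}{2p}$, which is never zero. Let $\eta_j$ be its sign. If $p$ does not divide $j$, then $\eta_j=\sgn\sin(\pi qj/p)$. Since $q$ is odd, we get
\begin{equation}\label{eq:eta}
\eta_0=1,\qquad \eta_{-p}=-1,\qquad \eta_j=-\eta_{-j}=\eps_j\quad(1\le j\le p-1).
\end{equation}

Since $q$ is coprime to $p$, Equation \eqref{eq:y} shows that the $p$ heights $y_k$ are distinct. Hence the points $P_k(z)$ are distinct for \emph{every} $z\in\C$, and any path in $\C$ defines a motion. By \eqref{eq:x}, if $z$ lies on the unit circle and is not a power of $\omega$, then the $x$-coordinates are distinct as well.

\begin{lemma}\label{lem:wall}
When $z$ moves counterclockwise along the unit circle through $\omega^j$, the motion reads $\alpha^{\eta_j}$ if $j$ is odd and $\beta^{\eta_j}$ if $j$ is even.
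\end{lemma}

\begin{proof}
By \eqref{eq:x}, two distinct points $P_k$ and $P_l$ have the same $x$-coordinate at $z=\omega^j$ exactly when $k+l\equiv j\pmod p$. Choose representatives with $k+l=j$. Replacing $(k,l)$ by $(k+p,l-p)$ changes $k-l$ by $2p$, and interchanging $k$ and $l$ changes its sign. So we may arrange, in exactly one way, that $i=k-l$ satisfies $0<i<p$. The crossing pairs therefore correspond to the integers $0<i<p$ with $i\equiv j\pmod 2$.

The pair labelled $i$ has $x$-coordinate $\cos(\pi i/p)$. If $j$ is even, there is one unpaired point at $x=1$. Any other unpaired point is at $x=-1$. So exactly $i-1$ points lie to the right of the pair labelled $i$, which therefore occupies positions $i$ and $i+1$.

By \eqref{eq:x}, the difference $x_k-x_l$ changes from negative to positive, so $P_k$ moves to the right relative to $P_l$. By \eqref{eq:y}, the sign of $y_k-y_l$ is $\eps_i\eta_j$. This pair thus contributes $\sigma_i^{\eps_i\eta_j}$. The product of these commuting letters is as claimed.
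\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relation}]
Let $z_0=e^{-\theta\sqrt{-1}}$, and consider the two halves of the unit circle as paths from $z_0$ to $-z_0$. They are homotopic in $\C$, so their motions define the same braid.

The counterclockwise path passes through $\omega^0,\omega^1,\dots,\omega^{p-1}$. By Lemma \ref{lem:wall} and \eqref{eq:eta}, it reads
\[
\beta\,\alpha^{\eps_1}\beta^{\eps_2}\cdots=\beta\,w(\alpha,\beta).
\]
The clockwise path passes through $\omega^{-1},\dots,\omega^{-p}$. Each crossing is traversed backwards, so the one at $\omega^{-j}$ has exponent $-\eta_{-j}$. This equals $\eps_j$ for $j<p$ and $1$ for $j=p$. The path therefore reads $w(\alpha,\beta)\,\alpha$ if $p$ is odd and $w(\alpha,\beta)\,\beta$ if $p$ is even. Equating the two readings gives the defining relation of $G(p,q)$.
\end{proof}

\subsection{The holonomy appears in homology}

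Assume from now on that $1<q<p-1$. Define polynomials $f_0,\dots,f_p\in\Z[\lambda]$ by
\begin{equation}\label{eq:rec}
f_0=0,\qquad f_1=1,\qquad f_{i+1}=f_{i-1}+\eps_i\lambda f_i.
\end{equation}
The signs $\eps_i$ play two roles, as exponents in the word $w$ and as exponents in the multitwists. The next two lemmas show that both roles lead to this recurrence.

\begin{lemma}\label{lem:root}
The number $\lambda_0$ of Proposition \ref{prop:holonomy} is a root of $f_p$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, we have the following identities of row vectors:
\begin{align*}
(f_i,\,f_{i-1})\,M_A^{\eps_i}&=(f_i,\,f_{i+1}),\\
(f_{i-1},\,f_i)\,M_B^{\eps_i}&=(f_{i+1},\,f_i).
\end{align*}
Start from $(f_1,f_0)=(1,0)$ and use them alternately. We find that the first row of $W=w(M_A,M_B)$ is $(f_p,f_{p-1})$ if $p$ is odd, and $(f_{p-1},f_p)$ if $p$ is even.

Now set $\lambda=\lambda_0$, and let $e_1,e_2$ be the standard basis of $\C^2$. The only line preserved by $M_A$ is $\C e_1$, and the only line preserved by $M_B$ is $\C e_2$. If $p$ is odd, then $W$ conjugates $M_A$ to $\pm M_B$. So $We_1\in\C e_2$, and the upper left entry of $W$ vanishes. If $p$ is even, then $W$ conjugates $M_B$ to $\pm M_B$. So $We_2\in\C e_2$, and the upper right entry vanishes. In both cases $f_p(\lambda_0)=0$.
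\end{proof}

\begin{lemma}\label{lem:plane}
Let $\lambda\ne0$ be a root of $f_p$. Then $H_1(S;\C)$ has a two-dimensional subspace $V_\lambda$ on which $\tau_A$ and $\tau_B$ act, in a suitable basis, by $M_A(\lambda)$ and $M_B(\lambda)$.
\end{lemma}

\begin{proof}
Orient the chain so that $\ihat([c_{i+1}],[c_i])=1$ for all $i$. Write $f_i$ for $f_i(\lambda)$, and put
\[
v_A=\sum_{i\text{ odd}}f_i\,[c_i],\qquad v_B=\sum_{i\text{ even}}f_i\,[c_i],
\]
where the sums run over $1\le i\le p-1$. For odd $i$ we have $\ihat(v_A,[c_i])=0$ and
\[
\ihat(v_B,[c_i])=f_{i+1}-f_{i-1}=\eps_i\lambda f_i.
\]
For even $i$ the same formulas hold with $v_A$ and $v_B$ interchanged. They remain valid at the two ends of the chain because $f_0=f_p=0$. Since $\eps_i^2=1$, Equation \eqref{eq:homology} gives
\begin{align*}
\tau_A\cdot v_A&=v_A, & \tau_A\cdot v_B&=v_B+\lambda v_A,\\
\tau_B\cdot v_A&=v_A+\lambda v_B, & \tau_B\cdot v_B&=v_B.
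\end{align*}

It remains to see that $v_A$ and $v_B$ are linearly independent. The intersection numbers of $v_A$ with $[c_1]$ and $[c_2]$ are $0$ and $\pm\lambda^2$, while those of $v_B$ are $\pm\lambda$ and $0$. Since $\lambda\neq0$, the claim follows.
\end{proof}

We can now prove the main theorem and its corollaries.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:braids}]
Proposition \ref{prop:relation} and the homomorphism \eqref{eq:chain} give surjections
\[
G(p,q)\longrightarrow\langle\alpha,\beta\rangle\longrightarrow\langle\tau_A,\tau_B\rangle.
\]
By Lemmas \ref{lem:root} and \ref{lem:plane}, the last group preserves $V_{\lambda_0}$. Its projective action there is a homomorphism $\langle\tau_A,\tau_B\rangle\to\PSL_2(\C)$. The composition of the three maps agrees with the holonomy on $a$ and $b$, so it is the holonomy. Since the holonomy is injective, both surjections are isomorphisms.
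\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kleinian}]
If $G$ is free, send its generators to the twists along two curves that meet at least twice. These generate a free group of rank two \cite[Theorem 3.14]{FM}. Otherwise we use the classification announced by Agol and proved in \cite{AOPSY}: a non-free Kleinian group generated by two non-commuting parabolic elements is a hyperbolic two-bridge link group or a Heckoid group. Heckoid groups have torsion, so $G$ is a two-bridge link group.

By \cite{ALSS}, every parabolic generating pair of such a group is, up to order, inverses and simultaneous conjugation, the upper or the lower meridian pair. Each of these is the pair $a,b$ of some presentation $G(p,q)$. The inverse of a multitwist is a multitwist, so Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Pseudo-Anosov elements}

Let $p=2g+1$. By \eqref{eq:rec} we may write $f_p(\lambda)=R(\lambda^2)$, where $R\in\Z[u]$ has degree $g$, leading coefficient $\pm1$ and constant term $1$. Up to the sign of the variable, $R$ is Riley's polynomial. Conjugating by a diagonal matrix replaces the off-diagonal entries of $M_A(\lambda)$ and $M_B(\lambda)$ by $1$ and $u=\lambda^2$. So the trace of any word in these matrices is an integer polynomial in $u$. Since $M_AM_B$ has trace $2+u$, the trace field of the knot is $\Q(u_0)$, where $u_0=\lambda_0^2$.

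\begin{lemma}\label{lem:irreducible}
Under the hypotheses of Theorem \ref{thm:pA}, the polynomial $R$ is irreducible over $\Q$.
\end{lemma}

\begin{proof}
If $q=p-2$, then $K(p,q)$ is the twist knot with $g+2$ crossings. Its trace field has degree $g$ by \cite{HS}, so $R$ is irreducible.

If $p$ is prime, we reduce modulo $2$, following Riley \cite{Ril}. The signs in \eqref{eq:rec} disappear, and in characteristic $2$ induction gives
\[
(\zeta+\zeta^{-1})\,f_i(\zeta+\zeta^{-1})=\zeta^i+\zeta^{-i}.
\]
So the roots of $R$ modulo $2$ are the $g$ distinct elements $\zeta^2+\zeta^{-2}$, where $\zeta\ne1$ is a $p$-th root of unity. The Frobenius map permutes them as multiplication by $2$ permutes $(\Z/p)^\times/\{\pm1\}$. This group has prime order $g$, and the class of $2$ is non-trivial because $p\ge5$. The permutation is therefore transitive, and $R$ is irreducible modulo $2$.
\end{proof}

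\begin{proof}[Proof of Theorem \ref{thm:pA}]
Suppose that an element of $\langle\tau_A,\tau_B\rangle$ is not pseudo-Anosov. Then some positive power $\psi$ of it fixes a curve $c$ and both sides of $c$. Write $\psi$ as a word in $\tau_A,\tau_B$, and let $t\in\Z[u]$ be the trace of the same word in $M_A,M_B$. We must show that $t(u_0)\in\Z$.

Suppose not. The algebraic integer $t(u_0)$ is then irrational. By Lemma \ref{lem:irreducible} the field $\Q(u_0)$ has prime degree $g$, so $t(u_0)$ generates it. Hence, as $u$ runs over the roots of $R$, the numbers $t(u)$ are $g$ distinct irrational numbers forming one Galois orbit.

For each root $u$ choose a square root $\lambda$. By the Cayley--Hamilton theorem, $\psi+\psi^{-1}$ acts on the subspace $V_\lambda$ of Lemma \ref{lem:plane} as the scalar $t(u)$. These $g$ subspaces are therefore independent, and they span $H_1(S;\C)$. So the numbers $t(u)$ are all the eigenvalues of $\psi+\psi^{-1}$.

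If $c$ is non-separating, then $[c]$ is an eigenvector of $\psi+\psi^{-1}$ with eigenvalue $2$, a contradiction. If $c$ is separating, the homology of one side is a $\psi$-invariant rational symplectic subspace of dimension $2g'$, with $0<g'<g$. The eigenvalues of $\psi$ on it come in inverse pairs, so $\psi+\psi^{-1}$ has at most $g'$ distinct eigenvalues there. But these eigenvalues form a non-empty Galois-invariant set, so there are $g$ of them. This is again a contradiction.
\end{proof}

\subsection{Other Dynkin diagrams}

Let $\Delta$ be the Dynkin diagram in Theorem \ref{thm:dynkin}, with vertex set $A\sqcup B$. Let $U$ be the real reflection representation of its Weyl group, with simple roots $\rho_c\in U^*$ and simple reflections $s_c$. The twists $\delta_c$ satisfy the relations of the Artin group of $\Delta$. It therefore suffices to prove the relation in that group, whose generators we denote $\sigma_c$.

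By Brieskorn's theorem \cite{Bk}, the Artin group is the fundamental group of the space of regular orbits of the Weyl group in $U\otimes\C$. The rule of Section \ref{sec:reading} takes the following form. Consider a path $x+\sqrt{-1}\,y$ on which no root vanishes, and whose real part starts and ends in open chambers. Suppose that $x$ crosses a wall of type $c$, and let $\rho$ be the root of that wall whose value on $x$ is increasing. The crossing contributes $\sigma_c^{\sgn\rho(y)}$. Mutually orthogonal walls may be crossed at the same moment.

\begin{proof}[Proof of Theorem \ref{thm:dynkin}]
Define $\omega$, $\xi$ and $\eta_j$ as before, with $p=h$. The adjacency matrix of $\Delta$ has simple Perron--Frobenius eigenvalue $\omega+\omega^{-1}$. It has a positive eigenvector $v$ with entries in $\Q(\omega+\omega^{-1})$. Since $q$ is coprime to $2h$, there is a Galois automorphism $\omega\mapsto\omega^q$. Applying it shows that the eigenvalue $2\cos(\pi q/h)$ is simple and that $v'$ has no zero entry.

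Define a real-linear map $L\colon\C\to U$ by
\[
\rho_c(Lz)=
\begin{cases}
-v_c\im(\omega^{-1}z)& \text{if } c\in A,\\
v_c\im z& \text{if } c\in B.
\end{cases}
\]
Define $L'$ in the same way, with $v'$ and $\omega^q$ in place of $v$ and $\omega$.

Let $s_A$ and $s_B$ be the products of the simple reflections indexed by $A$ and by $B$. The involution $s_B$ negates $\rho_c$ for $c\in B$, and it adds to $\rho_c$ the sum of the adjacent simple roots for $c\in A$. The same holds for $s_A$ with the roles of $A$ and $B$ exchanged. Using the eigenvector equation, we obtain
\[
s_BLz=L\bar z,\qquad s_ALz=L(\omega^2\bar z).
\]
The same formulas hold for $L'$ with $\omega^q$ in place of $\omega$. So $r=s_As_B$ satisfies $rLz=L(\omega^2z)$ and $rL'z=L'(\omega^{2q}z)$.

The map $L$ sends the sector $0<\arg z<\pi/h$ into the open fundamental chamber. The roots vanishing at $L(1)$ are the $\pm\rho_c$ with $c\in B$, and those vanishing at $L(\omega)$ are the $\pm\rho_c$ with $c\in A$. Translating by $\langle s_A,s_B\rangle$, we see that the image of the unit circle meets walls only at the points $L(\omega^j)$. The roots vanishing at $L(\omega^j)$ are, up to sign,
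\[
\rho_{c,j}=
\begin{cases}
\rho_c\circ r^{-m}\quad(c\in B)&\text{if } j=2m,\\
-\rho_c\circ r^{-m}\quad(c\in A)&\text{if } j=2m+1.
\end{cases}
\]
They are mutually orthogonal, and $\rho_{c,j}$ defines a wall of type $c$. In both cases
\[
\rho_{c,j}(Lz)=v_c\im(\omega^{-j}z),\qquad
\rho_{c,j}(L'\xi)=v'_c\im(\omega^{-qj}\xi).
\]
These identities replace \eqref{eq:x} and \eqref{eq:y}.

Every root vanishes somewhere on the image of the unit circle, so every root is some $\pm\rho_{c,j}$. By the second identity, no root vanishes on $L'\xi$. Hence $Lz+\sqrt{-1}\,L'\xi$ is regular for every $z\in\C$.

When $z$ passes counterclockwise through $\omega^j$, this path reads $\prod_c\sigma_c^{\eta_j\sgn v'_c}$. The product runs over $A$ if $j$ is odd and over $B$ if $j$ is even. This is the conclusion of Lemma \ref{lem:wall}. Comparing the two halves of the unit circle, exactly as in the proof of Proposition \ref{prop:relation}, gives the relation.
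\end{proof}

\subsection{Cycles give free groups}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $N$ be a closed regular neighbourhood of the union of the curves. No component of $S\setminus N$ is an open disk, so the kernel of $\mcg(N)\to\mcg(S)$ consists of products of boundary twists \cite[Theorem 3.18]{FM}. In particular it is central. A free group of rank two has trivial centre, so it suffices to prove the theorem in $\mcg(N)$.

The surface $N$ consists of one annulus for each vertex of the intersection graph, glued along one square for each edge. Let $T$ be the universal cover of this graph. By hypothesis, $T$ is an infinite locally finite tree. Gluing copies of the annuli in the pattern of $T$ gives a connected cover $\widehat N\to N$ in which every curve of $A\cup B$ lifts homeomorphically. The lifted curves correspond to the vertices of $T$ and, once oriented, form a basis of $H_1(\widehat N;\Z)$.

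Twisting along all the lifted curves, with the same exponents as in $N$, gives lifts of $\tau_A$ and $\tau_B$ that fix $\partial\widehat N$ pointwise. Isotopies relative to the boundary lift as well. So a word in $\tau_A,\tau_B$ that is trivial in $\mcg(N)$ acts trivially on $H_1(\widehat N;\Z)$.

By \eqref{eq:homology}, the lift of $\tau_A^k$ acts as $1+kE_A$. Here $E_A$ kills every vertex lying over $A$, and it sends a vertex lying over $B$ to a linear combination of its neighbours in which every coefficient is non-zero. Likewise the lift of $\tau_B^k$ acts as $1+kE_B$. In particular, non-zero powers of the generators act non-trivially.

Every non-trivial word that is not conjugate to a power of a generator is conjugate to one of the form
\[
\tau_A^{k_m}\tau_B^{l_m}\cdots\tau_A^{k_1}\tau_B^{l_1},
\]
with $m\geq1$ and all exponents non-zero. Choose a vertex $x$ of $T$ lying over $A$, and a vertex $y$ at distance $2m$ from $x$. Expand
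\[
(1+k_mE_A)(1+l_mE_B)\cdots(1+k_1E_A)(1+l_1E_B)\,x.
\]
The only term that can involve $y$ is $k_1l_1\cdots k_ml_m(E_AE_B)^mx$. There is exactly one path of length $2m$ from $x$ to $y$, so the coefficient of $y$ is a product of non-zero integers. The word therefore moves $x$, and so it is non-trivial.
\end{proof}

\begin{remark}
Suppose that $\tau_A$ and $\tau_B$ act trivially on $H_1(S;\Z)$. By \eqref{eq:homology}, the intersection graph then has no vertex of valence one. So, if the union of the curves is connected and has no complementary disk, the two multitwists commute or generate a free group. This is a special case of the question of Leininger and Margalit \cite{LM} on two-generator subgroups of the Torelli group.
\end{remark}

\end{document}
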